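# Connecting solutions of the Lorentz force equation can fail to exist, but only at first conjugate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Minguzzi and Sánchez concerns globally hyperbolic spacetimes with an exact electromagnetic field. It states that the charged-particle action has a maximizer in each causal homotopy class, that the maximizer is timelike if the class contains a timelike curve, and hence that any two events $x_0\ll x_1$ are joined by a solution of the Lorentz force equation with any prescribed charge-to-mass ratio. We show that these three assertions are false in general. The last two fail for an explicit analytic metric on $\mathbb R^3$, and the first fails for a smooth metric on $\mathbb R^4$.

We also give a short proof that the only obstruction is a lightlike geodesic along which $x_1$ is the first conjugate point of $x_0$. In its absence the whole theorem holds. The remaining assertions of the theorem hold without any additional hypothesis.

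## 1. Introduction

Let $(M,g)$ be a globally hyperbolic spacetime of signature $(+,-,\dots,-)$, and let $F=d\omega$ be an exact electromagnetic field, with $g$ and $\omega$ of class $C^2$. A particle with charge-to-mass ratio $e=q/m$ obeys the Lorentz force equation (LFE)
$$
D_s\dot\sigma=e\,\hat F\dot\sigma,\qquad g(\dot\sigma,\dot\sigma)=1, \tag{1}
$$
where $g(w_1,\hat Fw_2)=F(w_1,w_2)$. The basic connectedness problem for this equation is the following.

> **Question (Q):** Given $e\in\mathbb R$ and events $x_0\ll x_1$, does some solution of (1) run from $x_0$ to $x_1$?

For $e=0$ the answer is yes, by the theorem of Avez [2] and Seifert [16]. Caponio and Minguzzi [5] extended this to small $|e|$. Minguzzi [9] covered every $e$, provided that no lightlike geodesic joins the two events. Solutions of (1) are the timelike critical points of the action
$$
I[\sigma]=\int\big(|\sigma'|+e\,\omega(\sigma')\big)\,d\lambda,\qquad |\sigma'|=\sqrt{g(\sigma',\sigma')}.
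$$
So one has (A) to find a maximizer of $I$, and (B) to show that it is timelike. Recent work on electromagnetic optimal transport [1] deals with (B) by hypothesis.

Minguzzi and Sánchez [11] treated (A) and (B) within a single causal homotopy class. Fix $e\in\mathbb R$, an event $x_1\in J^+(x_0)\setminus\{x_0\}$, and a class $\mathcal C$ of causal curves from $x_0$ to $x_1$, taken up to reparametrization. Their main theorem makes four assertions.

- **(S1)** $I$ has a maximizer $\sigma_0$ on $\mathcal C$.
- **(S2)** A maximizer is either a timelike solution of the LFE or a lightlike geodesic with no point conjugate to $x_0$ before $x_1$. In the second case, $x_1$ is conjugate to $x_0$ if $\mathcal C$ contains another curve. If all the curves of $\mathcal C$ are lightlike, they are all geodesics.
- **(S3)** The maximizer is lightlike if and only if all the curves of $\mathcal C$ are lightlike.
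- **(S4)** The answer to (Q) is affirmative.

We do not prove this theorem at full strength, because it is false.

**Theorem 1.**

1. *On $\mathbb R^3$, with coordinates $(u,v,\xi)$, let*
$$
g=2\,du\,dv+\big[\xi^2-(\xi^2-\sin^2u)^3\big]du^2-d\xi^2,\qquad \omega=\xi\sin^5u\;du .
$$
*This spacetime is globally hyperbolic, and $x_0=(0,0,0)\ll x_1=(\pi,0,0)$. A solution of (1) joins $x_0$ to $x_1$ if and only if $|e|\le 6/\sqrt5$. For larger $|e|$, both (S3) and (S4) fail.*
2. *There is a smooth globally hyperbolic metric on $\mathbb R^4$, with a smooth potential $\omega$, for which (S1) fails.*

Both failures have the same cause. Call a lightlike geodesic from $x_0$ to $x_1$ **marginal** if $x_1$ is the first point conjugate to $x_0$ along it. Write $\overline{\mathcal C}$ for the closure of $\mathcal C$ under uniform convergence. The corrected theorem reads as follows.

**Theorem 2.** *Let $M,g,\omega,e,x_0,x_1,\mathcal C$ be as in (S1)–(S4).*

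1. *$I$ attains its maximum on $\overline{\mathcal C}$, and every curve of $\overline{\mathcal C}\setminus\mathcal C$ is a marginal geodesic.*
2. *If $\sigma_0$ maximizes $I$ on $\mathcal C$ or on $\overline{\mathcal C}$, then one of the following holds:*
   - *(a) $\sigma_0$ belongs to $\mathcal C$, is timelike, and solves (1) when parametrized by proper time;*
   - *(b) $\sigma_0$ is a lightlike geodesic with no point conjugate to $x_0$, and $\mathcal C=\{\sigma_0\}$;*
   - *(c) $\sigma_0$ is a marginal geodesic.*
3. *If $\mathcal C$ contains no timelike curve, it consists of lightlike geodesics with no point conjugate to $x_0$ before $x_1$.*

*Consequently (S2) always holds. Assertions (S1) and (S3) hold if $\overline{\mathcal C}$ contains no marginal geodesic, and (S4) holds if no marginal geodesic joins $x_0$ to $x_1$.*

The proof uses no result of [11]. It needs neither homotopic cut points, nor homotopy classes or global hyperbolicity of a Kaluza–Klein bundle, nor the Avez–Seifert theorem, nor an index theorem. All the information about homotopy classes comes from one finite system of inequalities.

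Several ingredients are borrowed. The Kaluza–Klein lift comes from [5, 9], and the reduction to geodesic polygons from [12, 17]. The second-order deformation at a conjugate point is a discrete form of the classical one [14, Prop. 10.48]. The comparison of two opposite variations in Lemma 4.1 is taken from [11, §5.1].

The counterexamples use Eisenhart's correspondence between geodesics and Newtonian mechanics [6]. Behind the first lies the classical fact that an extremal may lose its extremizing property already at its first conjugate point [4]. The closest earlier examples we know are a lightlike maximizer for a metric of regularity below $C^2$ [11, §5.2], and the spacetimes with infinitely many causal homotopy classes in [13].

All references to [11] are to its arXiv text. We recall that the journal version was followed by an erratum. We have been unable to consult it, and we claim no priority over anything it may contain.

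The paper is arranged as follows.

- Section 2 shows that a causal homotopy class is open at each of its curves, except possibly at marginal geodesics.
- Section 3 solves problem (A) on the closure of a class.
- Section 4 treats problem (B) and proves Theorem 2.
- Section 5 proves Theorem 1 and locates the two invalid steps in [11]. The negative answer to (Q) given there uses nothing from Sections 2–4.
- Section 6 contains the conclusions.

## 2. Causal homotopy classes

### 2.1 General properties

A causal curve is a Lipschitz curve whose velocity is future-directed and causal almost everywhere. Timelike curves are taken piecewise smooth. We use three standard facts. The first two hold for every time-oriented $C^2$ Lorentzian metric.

- **(F1)** Every point has arbitrarily small convex neighborhoods, on which $(p,p')\mapsto\exp_p^{-1}p'$ is $C^1$. Let $U$ be any normal neighborhood of $p$, and let $\sigma$ be a causal curve in $U$ from $p$ to $p'$. Then $\exp_p^{-1}p'$ is future-directed and causal. It is timelike unless $\sigma$ is, up to parametrization, the radial lightlike geodesic to $p'$ [10, Thms. 4 and 6].
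- **(F2)** A uniform limit of equi-Lipschitz causal curves has, almost everywhere, a velocity that is future-directed causal or zero [15].
- **(F3)** A globally hyperbolic spacetime has a smooth function $t$ with $dt>0$ on future-directed causal vectors [3, 15].

Normalize $t(x_0)=0$ and $t(x_1)=1$. Let $\mathcal N$ be the space of causal curves from $x_0$ to $x_1$, parametrized by $t$, with the uniform topology. We identify any causal curve with its reparametrization by $t$.

The curves of $\mathcal N$ lie in the compact set $J^+(x_0)\cap J^-(x_1)$, over which the causal vectors with $dt=1$ form a compact set. They are therefore equi-Lipschitz, and $\mathcal N$ is compact by Arzelà–Ascoli and (F2). The causal homotopy classes are the path components of $\mathcal N$.

**Lemma 2.1.** *Suppose two curves of $\mathcal N$ agree outside an interval $[a,b]$, and both map $[a,b]$ into one convex set $U$. Then they are causally homotopic.*

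*Proof.* In either curve, replace the arc over $[a,s]$ by the geodesic of $U$ with the same endpoints, which is causal by (F1). As $s$ goes from $a$ to $b$, both curves are deformed into the same curve. ∎

**Remark 2.2.** The curves in [11] are piecewise smooth, but this makes no difference. By Lemma 2.1, every curve is homotopic to its sufficiently fine inscribed geodesic polygons, through piecewise smooth curves if it is itself piecewise smooth. By the uniform Lipschitz bound, one fine partition of $[0,1]$ serves for all of $\mathcal N$, and it turns any homotopy into a homotopy of polygons. So the piecewise smooth curves of $\mathcal C$ form exactly one class in the sense of [11]. Moreover, the maximizers found below are at least $C^2$, and a piecewise smooth curve is only ever compared with piecewise smooth competitors.

### 2.2 Deformations of inscribed polygons

A curve of $\mathcal N$ is called **rigid** if it is a lightlike geodesic with no point conjugate to $x_0$, the endpoint included. It is called **flexible** if it is neither rigid nor marginal. Thus a flexible curve either is not a lightlike geodesic, or is one with a conjugate point strictly before $x_1$.

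Fix $\sigma\in\mathcal N$, parametrized on $[0,1]$, affinely if it is a lightlike geodesic. Choose $0=\lambda_0<\dots<\lambda_N=1$, with $N\ge2$, and convex sets $U_i\supset\sigma([\lambda_{i-1},\lambda_i])$. Put $\bar z=(\sigma(\lambda_1),\dots,\sigma(\lambda_{N-1}))$. We work in a small chart of $M^{N-1}$ around $\bar z$.

For $z$ in this chart, put $z_0=x_0$ and $z_N=x_1$. Let $\sigma_z$ be the polygon whose $i$-th edge is the geodesic $[\lambda_{i-1},\lambda_i]\to U_i$ from $z_{i-1}$ to $z_i$, and set
$$
h_i(z)=\tfrac12\int_{\lambda_{i-1}}^{\lambda_i}g(\sigma_z',\sigma_z')\,d\lambda,\qquad i=1,\dots,N .
$$
The edges of $\sigma_{\bar z}$ are future-directed and causal by (F1). Hence, in a small enough chart, $\sigma_z$ belongs to $\mathcal N$ exactly when $z$ belongs to
$$
\mathcal M=\{z:\ h_i(z)\ge0\text{ for all }i\},
$$
and $\sigma_z$ is timelike when all the inequalities are strict. With $V_0=V_N=0$, the first variation formula reads
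$$
dh_i(V)=g\big(V_i,\sigma_z'(\lambda_i^-)\big)-g\big(V_{i-1},\sigma_z'(\lambda_{i-1}^+)\big). \tag{2}
$$
The edges and their velocities are $C^1$ in $z$, so each $h_i$ is $C^2$.

**Lemma 2.3.** *In the following statements all derivatives are taken at $\bar z$.*

*(a) If $\sigma$ is not a lightlike geodesic, there is a vector $V$ with $dh_i(V)>0$ for every $i$ such that $h_i(\bar z)=0$.*

*(b) Let $\sigma$ be a lightlike geodesic, with $\sigma(\lambda_j)$ conjugate to $x_0$ and $0<j<N$. Then $dh_1,\dots,dh_{N-1}$ are linearly independent, and there are vectors $V,A$ with*
$$
dh_i(V)=0,\qquad d^2h_i(V,V)+dh_i(A)>0\qquad\text{for all }i=1,\dots,N. \tag{3}
$$

*Proof.* (a) Suppose not. By the separation theorem, $\sum\mu_i\,dh_i=0$ for some $\mu_i\ge0$, not all zero, with $\mu_i=0$ whenever $h_i(\bar z)>0$. By (2),
$$
\mu_i\,\sigma_{\bar z}'(\lambda_i^-)=\mu_{i+1}\,\sigma_{\bar z}'(\lambda_i^+),\qquad i=1,\dots,N-1 .
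$$
These velocities are nonzero, so every $\mu_i$ is positive. Thus all the edges are lightlike and the polygon has no corners. By (F1), $\sigma$ coincides with this lightlike geodesic, a contradiction.

(b) Formula (2) now says $dh_i=\phi_i-\phi_{i-1}$, where $\phi_i(V)=g(V_i,\sigma'(\lambda_i))$. The forms $\phi_1,\dots,\phi_{N-1}$ are independent and $\phi_0=\phi_N=0$. This gives the stated independence. It also shows that all the $dh_i$ vanish on
$$
T=\{V:\ V_i\perp\sigma'(\lambda_i)\text{ for all }i\},
$$
and that $\bar z$ is a critical point of $E=\sum h_i$. Summing (2) and differentiating, we find that the Hessian of $E$ is
$$
Q(W,Y)=\sum_{i=1}^{N-1}g\big(Y_i,\,J_W'(\lambda_i^-)-J_W'(\lambda_i^+)\big).
$$
Here $J_W$ is the field that is Jacobi on each edge and has $J_W(\lambda_i)=W_i$ for $i=0,\dots,N$.

Let $J\not\equiv0$ be a Jacobi field vanishing at $0$ and $\lambda_j$. The function $g(J,\sigma')$ is affine, hence zero, so $J$ and $J'$ are orthogonal to $\sigma'$. The vector $J'(\lambda_j)$ is not a multiple of $\sigma'$. Otherwise $J$ would be a multiple of $(\lambda-\lambda_j)\sigma'$, and $J(0)=0$ would force $J\equiv0$. Hence $J'(\lambda_j)$ is spacelike.

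Define $W,Y\in T$ by $W_i=J(\lambda_i)$ for $i\le j$, by $Y_j=-J'(\lambda_j)$, and by setting all other components to zero. The field $J_W$ has its only corner at $\lambda_j$, where $W_j=0$. Therefore
$$
Q(W,W)=0,\qquad Q(W,Y)=-g\big(J'(\lambda_j),J'(\lambda_j)\big)>0 .
$$
So $V=W+\varepsilon Y\in T$ satisfies $Q(V,V)>0$ for small $\varepsilon>0$. By independence, choose $A$ with $d^2h_i(V,V)+dh_i(A)=Q(V,V)/N$ for $i<N$. Since $dE=0$, the same equality holds for $i=N$. ∎

### 2.3 The closure of a class

**Proposition 2.4.**

1. *A rigid geodesic is an isolated point of $\mathcal N$.*
2. *A flexible curve is an interior point of its class, and this class contains a timelike curve.*

*Proof.* (1) Write $\sigma(\lambda)=\exp_{x_0}(\lambda w)$. Along the segment $[0,1]w$, the map $\exp_{x_0}$ is nonsingular and injective. So it maps a thin convex neighborhood of the segment diffeomorphically onto a normal neighborhood $U$ of $x_0$. Since $w=\exp_{x_0}^{-1}x_1$ is lightlike, (F1) shows that $\sigma$ is the only curve of $\mathcal N$ contained in $U$.

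(2) Choose the partition so that case (a) or case (b) of Lemma 2.3 applies. Any curve of $\mathcal N$ close to $\sigma$ has its corresponding arcs in the sets $U_i$. By Lemma 2.1 it is homotopic to some $\sigma_z$, with $z\in\mathcal M$ close to $\bar z$. It therefore suffices to join every such $z$ to $\bar z$ inside $\mathcal M$, through a point where all the $h_i$ are positive.

In case (a), put $z(s)=z+sV$. There is a $\delta>0$ such that, for $z$ near $\bar z$ and $0\le s\le\delta$, those $h_i$ that vanish at $\bar z$ increase strictly along $z(s)$, while the others stay positive.

In case (b), use the independence of $dh_1,\dots,dh_{N-1}$ to choose vectors $V_z$, continuous in $z$, with $V_{\bar z}=V$ and $(dh_i)_z(V_z)=0$ for $i<N$. Put
$$
z(s)=z+sV_z+\tfrac12s^2A .
$$
By (3) and continuity, there are $c,\delta>0$ such that $\frac{d^2}{ds^2}h_i(z(s))\ge2c$ for all $i$, all $z$ near $\bar z$, and $|s|\le\delta$. At $s=0$, only $h_N$ can have a nonzero first derivative. Hence, for at least one of the two signs of $s$,
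$$
h_i(z(s))\ge h_i(z)+cs^2\qquad\text{for all }i\text{ and }|s|\le\delta. \tag{4}
$$
For $z=\bar z$, this holds for both signs.

In both cases, $z$ is joined inside $\mathcal M$ to $z(\delta)$ or, in case (b), possibly to $z(-\delta)$. The corresponding point $\bar z(\pm\delta)$ is joined to $\bar z$ inside $\mathcal M$, and it is the center of a ball on which all the $h_i$ are positive. That ball contains $z(\pm\delta)$ once $z$ is close enough to $\bar z$. ∎

## 3. Maximization of $I$ over homotopy classes

### 3.1 Lightlike lifts to a Kaluza–Klein bundle

Give $P=M\times\mathbb R$ the $C^2$ Lorentzian metric
$$
\tilde g=g-(dy-e\,\omega)^2,
$$
time-oriented by the projection to $M$. A curve $(\sigma,y)$ is causal exactly when $\sigma$ is causal and $|y'-e\,\omega(\sigma')|\le|\sigma'|$. Thus every causal curve $(\sigma,y):[a,b]\to P$ satisfies
$$
y(b)-y(a)\le I[\sigma], \tag{5}
$$
with strict inequality if it is timelike. Equality holds on every arc of the **lift** $\tilde\sigma$ of $\sigma\in\mathcal N$, which is the lightlike curve defined by $y(0)=0$ and $y'=|\sigma'|+e\,\omega(\sigma')$.

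### 3.2 The maximization result

**Proposition 3.1.**

1. *$I$ is upper semicontinuous on $\mathcal N$.*
2. *If $\sigma$ maximizes $I$ on its class, then it has a parametrization with constant speed $\nu=|\sigma'|\ge0$ such that*
$$
D_\lambda\sigma'=e\,\nu\,\hat F\sigma' . \tag{6}
$$
*So $\sigma$ is either a lightlike geodesic ($\nu=0$) or, up to rescaling the parameter, a solution of (1) ($\nu>0$).*

*Proof.* (1) Suppose $\sigma_k\to\sigma$ and $I[\sigma_k]\to\ell$. The lifts $\tilde\sigma_k$ are equi-Lipschitz and lie in a compact set. By (F2), a subsequence converges to a causal curve $(\sigma,y)$, with $y(0)=0$ and $y(1)=\ell$. Now (5) gives $\ell\le I[\sigma]$.

(2) Take any arc $\tilde\sigma|_{[a,b]}$ contained in a convex subset of $P$ that projects into a convex subset of $M$. Suppose this arc is not a lightlike geodesic. By (F1), its endpoints are joined in that convex set by a timelike geodesic $(\hat\sigma,\hat y)$. By (5),
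$$
I[\sigma|_{[a,b]}]=y(b)-y(a)<I[\hat\sigma].
$$
Replacing $\sigma|_{[a,b]}$ by $\hat\sigma$ increases the action, and it preserves the class by Lemma 2.1. This contradicts maximality.

So $\tilde\sigma$ is locally, and hence globally, a lightlike geodesic. Give it an affine parameter. The Euler–Lagrange equations of
$$
\tfrac12g(\sigma',\sigma')-\tfrac12\big(y'-e\,\omega(\sigma')\big)^2
$$
say that $\nu=y'-e\,\omega(\sigma')$ is constant and that (6) holds. By the definition of the lift, $\nu=|\sigma'|$. ∎

## 4. Existence of timelike maximizers

**Lemma 4.1.** *A lightlike geodesic $\sigma$ with a point conjugate to $x_0$ before $x_1$ does not maximize $I$ on its class.*

*Proof.* Consider the polygons $\sigma_s=\sigma_{\bar z(s)}$, $|s|\le\delta$, from case (b) of the proof of Proposition 2.4. They lie in the class of $\sigma$. By (4), their lengths satisfy
$$
\sum_i\sqrt{2(\lambda_i-\lambda_{i-1})\,h_i(\bar z(s))}\ \ge\ c'|s|
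$$
for some $c'>0$. On the other hand, $s\mapsto\int_{\sigma_s}\omega$ is $C^1$. Therefore
$$
I[\sigma_s]+I[\sigma_{-s}]-2I[\sigma]\ \ge\ 2c'|s|+o(s)\ >0
$$
for small $s\ne0$. ∎

*Proof of Theorem 2.* (1) The set $\overline{\mathcal C}$ is compact and $I$ is upper semicontinuous, so the maximum is attained. A curve of $\overline{\mathcal C}\setminus\mathcal C$ is not an interior point of its own class. By Proposition 2.4, it is marginal.

(2) If $\sigma_0\notin\mathcal C$, then (c) holds by (1). Otherwise $\sigma_0$ maximizes $I$ on its class. By Proposition 3.1, either (a) holds or $\sigma_0$ is a lightlike geodesic. Such a geodesic is marginal or rigid, by Lemma 4.1. If it is rigid, it is isolated in $\mathcal N$, and so $\mathcal C=\{\sigma_0\}$.

(3) By Proposition 2.4, such a class contains no flexible curve.

Parts (2) and (3) give (S2). If $\overline{\mathcal C}$ contains no marginal geodesic, then $\overline{\mathcal C}=\mathcal C$ and case (c) does not occur, which gives (S1) and (S3). For (S4), apply this to the class of a timelike curve from $x_0$ to $x_1$. ∎

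**Remark 4.2.** In dimension two, lightlike geodesics have no conjugate points, so (S1)–(S4) all hold.

In any dimension, (S1) holds if $g$ is real-analytic. Indeed, $\mathcal M$ is then semianalytic, hence locally path-connected [8]. The first paragraph of the proof of Proposition 2.4(2) then shows that every class is open, so every class is also closed.

## 5. The marginal case: two counterexamples

### 5.1 A family of globally hyperbolic spacetimes

On $\mathbb R^{2+k}$, with coordinates $(u,v,\xi)$ and $\xi\in\mathbb R^k$, let
$$
g=2\,du\,dv+H(u,\xi)\,du^2-|d\xi|^2,
$$
where $H$ is smooth and bounded above by a constant $C$. Declare the lightlike field $\partial_v$ future-directed.

Then $g\le g_0=2\,du\,dv+C\,du^2-|d\xi|^2$, and $g_0$ is the Minkowski metric in linear coordinates. Every $g$-timelike curve is $g_0$-timelike, so a spacelike hyperplane of $g_0$ is a Cauchy hypersurface for $g$. Thus $g$ is globally hyperbolic.

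Put $x_0=(0,0,0)$ and $x_1=(\pi,0,0)$. Along a timelike curve $u'=g(\partial_v,\sigma')>0$, and along a geodesic $u''=0$. So connecting curves of either kind can be parametrized by $u\in[0,\pi]$. Then $g(\sigma',\sigma')=2v'+H-|\xi'|^2$, and hence
$$
\int_0^\pi g(\sigma',\sigma')\,du=\int_0^\pi\big(H-|\xi'|^2\big)\,du . \tag{7}
$$
Conversely, let $\xi(u)$ be smooth, vanish at $0$ and $\pi$, and make the right side of (7) equal to $\pi\nu^2\ge0$. Then $2v'=\nu^2-H+|\xi'|^2$ and $v(0)=0$ define a causal curve from $x_0$ to $x_1$ with constant speed $\nu$.

### 5.2 Two events with no connecting solution

*Proof of Theorem 1(1).* Here $k=1$ and $H=\sin^2u+\theta-\theta^3$, where $\theta=\xi^2-\sin^2u\ge-1$. So $H\le2$, and the spacetime is globally hyperbolic.

For $\xi=a\sin u$, the right side of (7) equals $(1-a^2)^3\int_0^\pi\sin^6u\,du=\frac{5\pi}{16}(1-a^2)^3$. We obtain a continuous family of connecting causal curves $\sigma_a$, $-1\le a\le1$, with speeds
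$$
\nu_a=\tfrac{\sqrt5}{4}\,(1-a^2)^{3/2}. \tag{8}
$$
They are timelike for $|a|<1$, so $x_0\ll x_1$.

We now find all connecting solutions of (6). These comprise the solutions of the LFE and the lightlike geodesics. With $\nu$ held fixed, (6) is the Euler–Lagrange system of
$$
u'v'+\tfrac12Hu'^2-\tfrac12\xi'^2+e\nu\,\xi\sin^5u\;u' .
$$
The equation for $v$ is $u''=0$, so we may take $u$ as the parameter. The equation for $\xi$ is then
$$
\xi''+\xi=f(u,\xi)-e\nu\sin^5u,\qquad \xi(0)=\xi(\pi)=0, \tag{9}
$$
where $f(u,\xi)=3\xi(\xi^2-\sin^2u)^2$. Given these two equations, the third is equivalent to the constancy of the speed.

*Claim: every solution of (9) is a multiple of $\sin u$.* The function $f$ satisfies
$$
f(u,a\sin u)=3a(1-a^2)^2\sin^5u
$$
and
$$
\partial_\xi f=15\big(\xi^2-\tfrac35\sin^2u\big)^2-\tfrac{12}5\sin^4u\ \ge\ -\tfrac{12}5\sin^4u .
$$
All integrals below are over $[0,\pi]$. Write $\xi=a\sin u+\eta$, with $a$ chosen so that $\int\eta\sin^5u=0$. Multiplying (9) by $-\eta$ and integrating gives
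$$
\int(\eta'^2-\eta^2)=-\int\big[f(u,\xi)-f(u,a\sin u)\big]\,\eta\ \le\ \tfrac{12}5\int\eta^2\sin^4u . \tag{10}
$$
Next write $\eta=b\sin u+\eta_0$, with $\int\eta_0\sin u=0$. The sine series of $\eta_0$ starts with $\sin2u$, so
$$
\int(\eta'^2-\eta^2)=\int(\eta_0'^2-\eta_0^2)\ \ge\ 3\int\eta_0^2 .
$$
Using $\int\eta\sin^5u=0$ once more,
$$
\int\eta^2\sin^4u=\int\eta_0^2\sin^4u-b^2\int\sin^6u\ \le\ \int\eta_0^2 .
$$
So (10) yields $3\int\eta_0^2\le\frac{12}5\int\eta_0^2$. Hence $\eta_0=0$, which proves the claim.

By the claim and (7), every connecting solution of (6) is one of the curves $\sigma_a$. By (9), $\sigma_a$ is a solution exactly when
$$
e\,\nu_a=3a(1-a^2)^2 .
$$
The values $a=\pm1$ always satisfy this, and they give the only two connecting lightlike geodesics. For $|a|<1$, by (8), the condition becomes
$$
e=\frac{12}{\sqrt5}\;a\sqrt{1-a^2}.
$$
The range of the right side is $[-6/\sqrt5,\,6/\sqrt5]$. This proves the existence criterion and disproves (S4).

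Finally, let $|e|>6/\sqrt5$, and let $\mathcal C$ be the class containing all the curves $\sigma_a$. By Theorem 2, $I$ has a maximizer on $\overline{\mathcal C}$. It cannot solve the LFE, so it is one of the lightlike geodesics $\sigma_{\pm1}\in\mathcal C$. Since $\mathcal C$ contains timelike curves, (S3) fails. ∎

**Remark 5.1.** Adding flat spatial directions gives the same example in every dimension at least three, since the new coordinates are affine along solutions and therefore vanish. Rescaling $\omega$ gives a counterexample for any prescribed $e\neq0$.

**Remark 5.2.** Along $\sigma_{\pm1}$ we have $\partial_\xi f=0$. The transverse Jacobi equation is thus $\zeta''+\zeta=0$, and both geodesics are marginal. The action along the family is
$$
I[\sigma_a]=\frac{\sqrt5\,\pi}{4}(1-a^2)^{3/2}+\frac{5\pi}{16}\,e\,a .
$$
Moving inward from $a=1$ by an amount $\varepsilon$ gains proper time of order only $\varepsilon^{3/2}$, and for $e>0$ it loses electromagnetic action of order $\varepsilon$. At an interior conjugate point the gain is of first order, which is why Lemma 4.1 holds.

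This locates the first invalid step in [11]. The last proof of its §5.1 infers that a lightlike geodesic with no conjugate point *before* $x_1$ maximizes length in its class. The theorem on homotopic cut points invoked there gives this for segments ending before the first conjugate point, but not for the segment ending at it. Indeed, $\sigma_1$ is causally homotopic to timelike curves.

### 5.3 A class with no maximizer

*Proof of Theorem 1(2).* Take $k=2$, and let $K\subset\mathbb R^2$ be the closed topologist's sine curve,
$$
K=\{(s,\sin(1/s)):0<s\le1\}\ \cup\ \big(\{0\}\times[-1,1]\big).
$$
The set $Z=\{(u,a\sin u):0\le u\le\pi,\ a\in K\}$ is compact and lies in $|\xi|\le\sqrt2$. Every closed subset of $\mathbb R^3$ is the zero set of a smooth nonnegative function [7, Thm. 2.29]. So we can choose a smooth $\rho(u,\xi)\ge0$, with zero set $Z$, such that $\rho\ge|\xi|^2$ for $|\xi|\ge2$. Put
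$$
H=|\xi|^2-\rho\le4,\qquad \omega=-\xi^1\,du,\qquad e=1 .
$$

By Wirtinger's inequality $\int|\xi|^2\le\int|\xi'|^2$, the right side of (7) is never positive. It vanishes exactly when $\xi=a\sin u$ and $\rho$ vanishes along the curve, that is, when $a\in K$. Hence no timelike curve joins $x_0$ to $x_1$, and by Theorem 2(3) every curve of $\mathcal N$ is a lightlike geodesic. Applying (7) again, $\mathcal N$ consists exactly of the curves
$$
\sigma_a(u)=\big(u,\ \tfrac14|a|^2\sin2u,\ a\sin u\big),\qquad a\in K .
$$
The map $a\mapsto\sigma_a$ is a continuous bijection from the compact set $K$ onto $\mathcal N$, hence a homeomorphism. The path component $\{a\in K:a^1>0\}$ therefore corresponds to a causal homotopy class. On this class $I[\sigma_a]=-2a^1$, and the supremum $0$ is not attained. ∎

**Remark 5.3.** This class is not closed. The second invalid step in [11] is thus the closedness of causal homotopy classes, asserted in its §2.3 and repeated in [13, §5].

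## 6. Conclusions

Question (Q) has a negative answer in every dimension at least three, even for an analytic metric and potential on $\mathbb R^n$. It has a positive answer, for every charge-to-mass ratio, unless $x_1$ is the first conjugate point of $x_0$ along some lightlike geodesic. Outside that case the whole theorem of Minguzzi and Sánchez is valid, at its original $C^2$ regularity, and Theorem 1 shows that the exception cannot be removed.
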